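\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\Gc}[1]{{#1}\text{-}\mathbf{Gr}}
\newcommand{\Moc}[1]{{#1}\text{-}\mathbf{Mod}}
\newcommand{\FAct}[1]{{#1}\text{-}\mathbf{FAct}}
\newcommand{\FGrAct}[1]{{#1}\text{-}\mathbf{GrFAct}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Graded semigroups and equivariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
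We give a short, self-contained proof of the theorem of Hazrat and Mesyan that graded Morita equivalent semigroups with local units are Morita equivalent. The proof identifies sets acted on by a $\Gamma$-graded semigroup with graded sets that carry a compatible action of $\Gamma$. It uses no projective objects, Cauchy completions, or earlier Morita theory, and it shows that the hypothesis of local units can be dropped. We also give shorter proofs of the other two principal results of Hazrat and Mesyan, which are semigroup versions of theorems of Cohen/Montgomery and Dade.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proofs of the principal theorems on graded semigroups in~\cite{HM}, above all the one concerning Morita equivalence. We first recall the results about rings on which those theorems are modelled.

Let $A$ be a unital ring graded by a group $\Gamma$, with identity element $\varepsilon$. There are three classical ways to compare graded $A$-modules with ungraded modules. Cohen and Montgomery~\cite{CM} realised graded modules as the modules over a smash product $A\#\Gamma$. Dade~\cite{dade} showed that passing to the component of degree $\varepsilon$ is an equivalence exactly when $A$ is strongly graded. Finally, an equivalence between the graded module categories of two rings that commutes with the shifts of the grading gives rise to a Morita equivalence. This last result goes back to Gordon and Green~\cite{GG}; see also~\cite[\S 2.3]{hazi}, and see~\cite{DS} for graded equivalences of idempotent rings.

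Hazrat and Mesyan obtained all three statements for $\Gamma$-graded semigroups, with sets admitting a semigroup action in place of modules~\cite[Theorems 3.5, 5.8, and 4.4]{HM}. Their Morita theorem concerns the category $\FAct{S}$ of \emph{closed} $S$-sets, introduced by Talwar~\cite{talwar}, and its graded counterpart $\FGrAct{S}$. It says that if $S$ and $T$ have local units, and $\FGrAct{S}$ is equivalent to $\FGrAct{T}$ compatibly with the shifts, then $\FAct{S}$ is equivalent to $\FAct{T}$. Their proof, the only one we know of, classifies the indecomposable projective objects of $\FGrAct{S}$, and uses the classification to construct an equivalence between the Cauchy completions of $S$ and $T$. It relies on Lawson's results on projective closed sets, and on his characterisation of Morita equivalence~\cite[Theorem 1.1, \S 3]{lawson}, which have to be adapted to sets with zero.

We replace all of this by one observation: an $S$-set amounts to a graded $S$-set together with compatible isomorphisms onto all of its shifts (Lemma~\ref{orbitlemma}). This description refers only to the graded category and its shift functors, and so it is preserved by any equivalence that commutes with them (Lemma~\ref{formallemma}). The Morita theorem follows at once, and for arbitrary graded semigroups (Theorem~\ref{moritathm}). The argument also lifts the given equivalence along the functors that forget the grading (Corollary~\ref{liftcor}).

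The idea behind Lemma~\ref{orbitlemma} comes from ring theory. Chen, Chen, and Zhou~\cite[\S 5]{CCZ} show, using Beck's monadicity theorem, that taking equivariant objects for the shift action on graded modules coarsens the grading, and they trace this fact to N\u{a}st\u{a}sescu and Van Oystaeyen~\cite[Theorem 6.4.1]{NV}. Lemma~\ref{formallemma} is a standard property of equivariant objects, whose proof we include. What we add is an elementary version of the first fact for closed sets over semigroups, and its use in place of Morita theory.

In \S\ref{smashsection} and \S\ref{dadesection} we prove the other two theorems of~\cite{HM}. The gain there is more modest, since the functors are prescribed by the statements, and what we shorten is the verification. None of our proofs depends on a result of~\cite{HM} or~\cite{lawson}.

\section{Definitions and basics}

Here we fix the terminology, which agrees with that of~\cite{HM}.

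\subsection{Graded semigroups and graded $S$-sets}

Every semigroup $S$ has a zero, and $\Gamma$ is an arbitrary group with identity element $\varepsilon$. A \emph{$\Gamma$-grading} of $S$ is a function $\deg : S\setminus\{0\} \to \Gamma$ satisfying $\deg(st)=\deg(s)\deg(t)$ for $st\neq 0$. We write $S_\alpha$ for the set consisting of $0$ and the elements of degree $\alpha$, and call $S$ \emph{strongly graded} when $S_\alpha S_\beta=S_{\alpha\beta}$ for all $\alpha,\beta\in\Gamma$. If each $s\in S$ satisfies $es=s=sf$ for some idempotents $e$ and $f$, then $S$ has \emph{local units}.

By an \emph{$S$-set} we mean a set $X$ with a left action of $S$ that is \emph{pointed}, i.e., has an element $0$ such that $0x=0$ for all $x\in X$. Then $s0=0$ for all $s\in S$, and every \emph{$S$-map} (function commuting with the action) preserves $0$. We call $X$ \emph{unital} if $SX=X$. A \emph{grading} of $X$ is a function $\deg : X\setminus\{0\}\to\Gamma$ satisfying $\deg(sx)=\deg(s)\deg(x)$ for $sx\neq 0$. The sets $X_\alpha$ are defined in the same way as the $S_\alpha$, and an $S$-map $\phi : X\to Y$ is \emph{graded} if $\phi(X_\alpha)\subseteq Y_\alpha$ for all $\alpha$. Unital $S$-sets and $S$-maps form the category $\Moc{S}$, while unital graded $S$-sets and graded $S$-maps form the category $\Gc{S}$.

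The \emph{shift} $X(\alpha)$ of a graded $S$-set $X$ is the same $S$-set, regraded by $X(\alpha)_\beta=X_{\beta\alpha}$. The functor $\TT_\alpha$ sends $X$ to $X(\alpha)$, and leaves maps unchanged. We have $\TT_\varepsilon=1$ and $\TT_\alpha\TT_\beta=\TT_{\alpha\beta}$.

\subsection{Tensor products and closed sets}

Let $R$ be either $S$ or $S_\varepsilon$, and let $Y$ be an $R$-set. Then $S\otimes_R Y$ is the quotient of $S\times Y$ by the equivalence relation generated by $(sr,y)\sim(s,ry)$, for $r\in R$. It is an $S$-set via $t(s\otimes y)=ts\otimes y$, whose zero is $0\otimes y=s\otimes 0$. If $Y$ is graded, then so is $S\otimes_R Y$, via
\[\deg(s\otimes y)=\deg(s)\deg(y) \qquad (s\otimes y\neq 0).\]
This is well-defined, because the pairs in a nonzero class have nonzero entries, and so the generating relations among them preserve the product of the degrees.

An $S$-set $X$ is \emph{closed} if the $S$-map
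\[m_X : S\otimes_S X\longrightarrow X, \qquad s\otimes x\longmapsto sx\]
is bijective. The closed objects form full subcategories $\FAct{S}$ of $\Moc{S}$ and $\FGrAct{S}$ of $\Gc{S}$, and the latter is stable under the shifts.

\begin{deff}
Let $S$ and $T$ be $\Gamma$-graded semigroups.
\begin{enumerate}[\upshape(1)]
\item $S$ and $T$ are \emph{Morita equivalent} if $\FAct{S}$ and $\FAct{T}$ are equivalent.

\smallskip

\item A functor $\FF : \FGrAct{S}\to\FGrAct{T}$ is \emph{graded} if $\FF\TT_\alpha=\TT_\alpha\FF$ for all $\alpha\in\Gamma$.

\smallskip

\item $S$ and $T$ are \emph{graded Morita equivalent} if there is a graded equivalence $\FGrAct{S}\to\FGrAct{T}$.
\end{enumerate}
\end{deff}

In~\cite[Definition 4.1]{HM} the equivalence in (3) is also required to have a graded quasi-inverse. We will not need that assumption.

\section{Graded Morita theory}\label{moritasection}

\subsection{Equivariant objects}

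We begin with a standard construction (see~\cite[\S 3]{CCZ}). Let $\CC$ be a category with endofunctors $\TT_\alpha$ ($\alpha\in\Gamma$), such that $\TT_\varepsilon=1$ and $\TT_\alpha\TT_\beta=\TT_{\alpha\beta}$. An \emph{equivariant object} is a pair $(X,u)$, consisting of an object $X$ and morphisms $u_\alpha : X\to\TT_\alpha X$ that satisfy
\begin{equation}\label{cocycle}
u_\varepsilon=1_X \quad\text{and}\quad u_{\alpha\beta}=\TT_\alpha(u_\beta)\,u_\alpha \qquad (\alpha,\beta\in\Gamma).
\end{equation}
A morphism $(X,u)\to(X',u')$ is a morphism $\phi : X\to X'$ in $\CC$ that satisfies
\begin{equation}\label{intertwine}
\TT_\alpha(\phi)\,u_\alpha=u'_\alpha\,\phi \qquad (\alpha\in\Gamma).
\end{equation}
We denote the resulting category by $\CC^\Gamma$.

\begin{lemma}\label{formallemma}
Let $\CC$ and $\DD$ be categories as above, and let $\FF : \CC\to\DD$ be an equivalence such that $\FF\TT_\alpha=\TT_\alpha\FF$ for all $\alpha\in\Gamma$. Then $(X,u)\mapsto(\FF X,\FF u)$ and $\phi\mapsto\FF\phi$ define an equivalence $\CC^\Gamma\to\DD^\Gamma$.
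\end{lemma}

\begin{proof}
Since $\FF$ is faithful and commutes with each $\TT_\alpha$, the equations (\ref{cocycle}) and (\ref{intertwine}) hold for given morphisms of $\CC$ if and only if they hold for their images in $\DD$. As $\FF$ is also full, we obtain a full and faithful functor $\CC^\Gamma\to\DD^\Gamma$.

It remains to show that this functor is dense. Given $(Z,w)$ in $\DD^\Gamma$, choose an isomorphism $\theta : \FF X\to Z$, and put $w'_\alpha=\TT_\alpha(\theta)^{-1}w_\alpha\theta$. Then $(\FF X,w')$ is an equivariant object, isomorphic to $(Z,w)$ via $\theta$. Since $\FF$ is full, each $w'_\alpha : \FF X\to\FF\TT_\alpha X$ equals $\FF(u_\alpha)$ for some $u_\alpha : X\to\TT_\alpha X$. By the first sentence of the proof, $u$ satisfies (\ref{cocycle}).
\end{proof}

Now let $S$ be a $\Gamma$-graded semigroup, and let $X$ be a graded $S$-set. Writing $x\alpha$ for $u_\alpha(x)$, we see that graded $S$-maps $u_\alpha : X\to X(\alpha)$ satisfying (\ref{cocycle}) are the same thing as a right action of the group $\Gamma$ on $X$ such that
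\begin{equation}\label{gammaaction}
(sx)\alpha=s(x\alpha) \quad\text{and}\quad X_\beta\,\alpha\subseteq X_{\beta\alpha}
\end{equation}
for all $s\in S$, $x\in X$, and $\alpha,\beta\in\Gamma$. Condition (\ref{intertwine}) says that $\phi$ commutes with the action of $\Gamma$. We call a graded $S$-set with such an action an \emph{equivariant $S$-set}. Thus $(\FGrAct{S})^\Gamma$ is the category of closed equivariant $S$-sets.

\begin{lemma}\label{orbitlemma}
For every $\Gamma$-graded semigroup $S$, passing to the set of orbits $X\mapsto X/\Gamma$ gives an equivalence $(\FGrAct{S})^\Gamma\to\FAct{S}$.
\end{lemma}

\begin{proof}
Let us first disregard closedness. If $X$ is an equivariant $S$-set, then $X/\Gamma$ is an $S$-set via $s(x\Gamma)=(sx)\Gamma$. In the other direction, given an $S$-set $Y$, let $Y[\Gamma]$ be $Y\times\Gamma$, with all the pairs $(0,\gamma)$ identified to a single element $0$. This is an equivariant $S$-set via
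\[s(y,\gamma)=(sy,\deg(s)\gamma), \qquad (y,\gamma)\alpha=(y,\gamma\alpha), \qquad \deg(y,\gamma)=\gamma,\]
where $s$ and $y$ are nonzero, and all products involving a zero are zero. Both constructions are functorial, with an $S$-map $\phi$ inducing $(y,\gamma)\mapsto(\phi(y),\gamma)$. Consider the natural morphisms
\begin{align*}
Y[\Gamma]/\Gamma&\longrightarrow Y & X&\longrightarrow (X/\Gamma)[\Gamma]\\
(y,\gamma)\Gamma&\longmapsto y, & x&\longmapsto (x\Gamma,\deg(x)),
\end{align*}
where $0\mapsto 0$. The first is clearly bijective. So is the second, since $\deg(x\alpha)=\deg(x)\alpha$ for $x\neq 0$, which means that every nonzero orbit contains exactly one element of each degree. Hence $X\mapsto X/\Gamma$ is an equivalence from the category of all equivariant $S$-sets to that of all $S$-sets.

It remains to check that $X$ is closed if and only if $X/\Gamma$ is. The rule $(s\otimes x)\alpha=s\otimes x\alpha$ makes $S\otimes_S X$ an equivariant $S$-set, and makes $m_X$ a morphism of equivariant $S$-sets. Moreover,
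\[(S\otimes_S X)/\Gamma=S\otimes_S(X/\Gamma),\]
as each side is the quotient of $S\times X$ by the relations $(st,x)\sim(s,tx)$ and $(s,x)\sim(s,x\alpha)$. Under this identification our equivalence sends $m_X$ to $m_{X/\Gamma}$. So one of these maps is an isomorphism precisely when the other is.
\end{proof}

The two lemmas combine to give our main result. For semigroups with local units it is~\cite[Theorem 4.4]{HM}.

\begin{thm}\label{moritathm}
Let $S$ and $T$ be any $\Gamma$-graded semigroups. If they are graded Morita equivalent, then they are Morita equivalent.
\end{thm}

\begin{proof}
Let $\FF : \FGrAct{S}\to\FGrAct{T}$ be a graded equivalence. Lemma~\ref{orbitlemma} gives the outer equivalences in
\[\FAct{S}\;\simeq\;(\FGrAct{S})^\Gamma\;\simeq\;(\FGrAct{T})^\Gamma\;\simeq\;\FAct{T},\]
and Lemma~\ref{formallemma} gives the middle one.
\end{proof}

\subsection{Two consequences}

The equivalence just constructed has the explicit form
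\[\HH(Y)=\FF(Y[\Gamma])/\Gamma.\]
Next we show that it lifts $\FF$. We write $\UU$ for the functors that forget the grading.

\begin{cor}\label{liftcor}
With the above notation, $\HH\UU$ is naturally isomorphic to $\UU\FF$.
\end{cor}

\begin{proof}
Let $X$ be in $\FGrAct{S}$, and $Y$ in $\FAct{S}$. The graded $S$-maps $X\to Y[\Gamma]$ are exactly the maps $x\mapsto(\phi(x),\deg(x))$, where $\phi : \UU X\to Y$ is an $S$-map, and likewise over $T$. Also $(\HH Y)[\Gamma]\cong\FF(Y[\Gamma])$, by the proof of Lemma~\ref{orbitlemma}. Hence there are bijections
\begin{align*}
\Hom(\UU\FF X,\HH Y)&\cong\Hom(\FF X,\FF(Y[\Gamma]))\cong\Hom(X,Y[\Gamma])\\
&\cong\Hom(\UU X,Y)\cong\Hom(\HH\UU X,\HH Y),
\end{align*}
natural in $X$ and $Y$. Since $\HH$ is an equivalence, Yoneda's lemma finishes the proof.
\end{proof}

In~\cite{lawson} Morita equivalence is defined using closed sets that need not be pointed. Our conclusion holds under that convention as well.

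\begin{cor}
Let $S$ and $T$ be graded Morita equivalent $\Gamma$-graded semigroups. Then their categories of closed, not necessarily pointed, left sets are equivalent.
\end{cor}

\begin{proof}
Any set $X$ with a left action of $S$ is the disjoint union of the pointed $S$-sets $X^z=\{x\in X\mid 0x=z\}$, for $z\in 0X$. The map $m_X$ is the disjoint union of the maps $m_{X^z}$, and an $S$-map $\phi : X\to Y$ carries $X^z$ into $Y^{\phi(z)}$. So the category in question is equivalent to the category of families $(X_i)_{i\in I}$ of objects of $\FAct{S}$, where a morphism to $(Y_j)_{j\in J}$ consists of a function $h : I\to J$ and morphisms $X_i\to Y_{h(i)}$. Applying $\HH$ to each member of a family gives the desired equivalence.
\end{proof}

\section{Smash products}\label{smashsection}

Let $S$ be a $\Gamma$-graded semigroup. The \emph{smash product} $S\#\Gamma$ consists of $0$ and the symbols $sP_\alpha$, for $s\in S\setminus\{0\}$ and $\alpha\in\Gamma$. With the convention $0P_\alpha=0$, the product of nonzero elements is
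\begin{equation}\label{smashmult}
(sP_\alpha)(tP_\beta)=
\begin{cases}
stP_\beta & \text{if } \alpha=\deg(t)\beta\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For a graded $S$-set $X$ and $x\in X$, put
\begin{equation}\label{smashact}
(sP_\alpha)x=
\begin{cases}
sx & \text{if } x\in X_\alpha\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For nonzero $s$ and $t$, both $((sP_\alpha)(tP_\beta))x$ and $(sP_\alpha)((tP_\beta)x)$ equal $stx$ when $x\in X_\beta$ and $\alpha=\deg(t)\beta$, and both vanish otherwise. Taking for $X$ the set $S\#\Gamma$ itself, with $s(tP_\beta)=stP_\beta$ and with $tP_\beta$ placed in degree $\deg(t)\beta$, we see that (\ref{smashmult}) is associative. For general $X$, we see that (\ref{smashact}) defines an $S\#\Gamma$-set $X_\#$, which is unital if $X$ is.

To reverse this construction, we read off the degree of an element from the $sP_\alpha$ that do not annihilate it. Of the local units hypothesis, we only need that $t\in St$ for all $t\in S$.

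\begin{lemma}\label{smashlemma}
Let $S$ be a $\Gamma$-graded semigroup such that $t\in St$ for all $t\in S$. Then each unital $S\#\Gamma$-set $X$ has exactly one structure of a unital graded $S$-set for which \textup{(\ref{smashact})} holds.
\end{lemma}

\begin{proof}
Write a nonzero $x\in X$ as $(tP_\beta)y$, let $\alpha=\deg(t)\beta$, and choose $e\in S$ with $et=t$. By (\ref{smashmult}), we have $(eP_\alpha)x=x$, whereas $(sP_\gamma)x=0$ for all $s\in S$ and $\gamma\neq\alpha$. So $\alpha$ depends only on $x$, and (\ref{smashact}) holds if and only if we set $\deg(x)=\alpha$, $sx=(sP_\alpha)x$, and $s0=0$.

With these definitions, the equation $(sP_{\deg(t)\beta})(tP_\beta)=stP_\beta$ gives
\[s\big((tP_\beta)y\big)=(stP_\beta)y\]
for all $s,t\in S$, $\beta\in\Gamma$, and $y\in X$. Every element of $X$ has the form $(tP_\beta)y$, and has degree $\deg(t)\beta$ if nonzero. Hence this identity shows that $X$ is a graded $S$-set. It is unital, since $ex=x$ above.
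\end{proof}

The \emph{shift} $\TT_\alpha X$ of an $S\#\Gamma$-set $X$ is the same set, with $sP_\beta$ acting as $sP_{\beta\alpha}$ does on $X$. The following contains~\cite[Theorem 3.5]{HM}.

\begin{thm}\label{smashthm}
Let $S$ be a $\Gamma$-graded semigroup such that $t\in St$ for all $t\in S$, for instance one with local units. Then $X\mapsto X_\#$ and $\phi\mapsto\phi$ define an isomorphism of categories $\Gc{S}\to\Moc{S\#\Gamma}$ that commutes with every $\TT_\alpha$.
\end{thm}

\begin{proof}
By (\ref{smashact}), graded $S$-maps are $S\#\Gamma$-maps, and $X(\alpha)_\#=\TT_\alpha(X_\#)$. By Lemma~\ref{smashlemma}, our functor is bijective on objects. So it suffices to show that each $S\#\Gamma$-map $\phi : X_\#\to Y_\#$ is a graded $S$-map. Let $x\in X_\alpha\setminus\{0\}$. Since $X$ is unital, $ex=x$ for some $e\in S$, necessarily of degree $\varepsilon$. Then $\phi(x)=\phi((eP_\alpha)x)=(eP_\alpha)\phi(x)\in Y_\alpha$, and therefore $\phi(sx)=\phi((sP_\alpha)x)=(sP_\alpha)\phi(x)=s\phi(x)$ for all $s\in S$.
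\end{proof}

\section{Strongly graded inverse semigroups}\label{dadesection}

Now let $S$ be a $\Gamma$-graded inverse semigroup. So each $s\in S$ has a unique $s^{-1}$ satisfying $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$, and the idempotents of $S$ commute~\cite[Theorem 5.1.1]{howie}. Note that $\deg(s^{-1})=\deg(s)^{-1}$ for $s\neq 0$.

We have a \emph{restriction} functor $\Gc{S}\to\Moc{S_\varepsilon}$, given by $X\mapsto X_\varepsilon$, and an \emph{induction} functor $\Moc{S_\varepsilon}\to\Gc{S}$, given by $Y\mapsto S\otimes_{S_\varepsilon}Y$, where $Y$ is placed in degree $\varepsilon$. Their values are unital, because $ss^{-1}\in S_\varepsilon$ fixes every element of the form $sx$ or $s\otimes y$. The rule $s\otimes x\mapsto sx$ defines natural transformations
\[\mu_Y : (S\otimes_{S_\varepsilon}Y)_\varepsilon\longrightarrow Y \quad\text{and}\quad \nu_X : S\otimes_{S_\varepsilon}X_\varepsilon\longrightarrow X.\]
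(For $\mu_Y$ we take $s\in S_\varepsilon$. It is well-defined, since sending $(s,y)$ to $sy$ if $s\in S_\varepsilon$, and to $0$ otherwise, respects the tensor relations.) The next result is~\cite[Theorem 5.8]{HM}.

\begin{thm}\label{dadethm}
A $\Gamma$-graded inverse semigroup $S$ is strongly graded if and only if restriction and induction, together with $\mu$ and $\nu$, form an equivalence between $\Gc{S}$ and $\Moc{S_\varepsilon}$.
\end{thm}

\begin{proof}
First, $\mu_Y$ and $\nu_X$ are always injective. Indeed, let $a=s\otimes x$ and $b=t\otimes y$ have the same image $sx=ty$ under either map. If this image is $0$, then $a=s\otimes s^{-1}sx=0$, and similarly $b=0$. Otherwise $\deg(s)=\deg(t)$, and so $s^{-1}t\in S_\varepsilon$. Writing $e=ss^{-1}$ and $f=tt^{-1}$, we then have
\[a=s\otimes s^{-1}sx=s\otimes s^{-1}ty=ss^{-1}t\otimes y=eb,\]
and $b=fa$, by symmetry. Since $fb=b$, it follows that $b=feb=efb=eb=a$.

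Each $\mu_Y$ is surjective, as $Y$ is unital, while $\nu_X$ has image $SX_\varepsilon$. So we must show that $S$ is strongly graded if and only if $SX_\varepsilon=X$ for all $X$ in $\Gc{S}$. Suppose that $S$ is strongly graded, and write a nonzero $x\in X_\alpha$ as $sy$, with $y\in X_\beta$. Then $s\in S_{\alpha\beta^{-1}}=S_\alpha S_{\beta^{-1}}$, and so $x\in S_\alpha X_\varepsilon$. Conversely, taking $X=S(\beta)$ gives $SS_\beta=S$, and hence $S_\alpha S_\beta=S_{\alpha\beta}$ for all $\alpha,\beta\in\Gamma$, upon comparing degrees.
\end{proof}

\section{Further directions}

The proof of Theorem~\ref{moritathm} uses the fact that $\FF$ commutes with all the shifts simultaneously, on morphisms as well as on objects. Weaker conditions are also of interest. For graded monoids $S$ and $T$, Hazrat, Mesyan, and Steinberg~\cite[Theorem 2.34]{HMS} have shown that there is an equivalence of the graded categories taking each $S(\alpha)$ to a copy of $T(\alpha)$ exactly when $T$ is isomorphic to a Zhang twist of $S$. One could ask what relation between $S$ and $T$ results from natural isomorphisms $\FF\TT_\alpha\cong\TT_\alpha\FF$ that are not assumed to be compatible with the multiplication in $\Gamma$. We have not pursued this question.

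\end{document}
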